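\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Lg}{\mathbf{L}}
\newcommand{\Ng}{\mathbf{N}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\K}{\mathsf{K}}

\begin{document}
\title{Non-normal logics: fusions and transfer theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that the fusion of two consistent non-normal logics is complete for neighbourhood frames if and only if both components are. The same holds for strong completeness, the finite model property, Craig interpolation, uniform interpolation and Halld\'en completeness. The connectives may have any arity and need not be monotone, and the axioms are arbitrary. This removes the assumption of normality from the transfer theorems of Kracht and Wolter, Fine and Schurz, and Wolter. The proofs rest on a faithful translation of the fusion into each component, and also show that the Lindenbaum--Tarski algebra of the fusion is free as an algebra of either component. The same method reduces completeness, the finite model property and decidability of conditional logics with single-antecedent axioms of any depth to the corresponding problems for normal modal logics.
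\keywords{Non-normal modal logic \and Fusion \and Neighbourhood semantics \and Interpolation \and Conditional logic.}
\end{abstract}

\section{Introduction}
Following Chen, Greco, Palmigiano and Tzimoulis \cite{CGPT}, we use the term \emph{non-normal logic} for the logic of any variety of Boolean algebras with additional operations, which are not required to preserve meets, joins or the order. Classical and monotone modal logic, conditional logic \cite{Chellas} and all their axiomatic extensions are of this kind. Applications usually need several such connectives at once, for instance one for ability and one for obligation. The basic way of putting two logics together is their \emph{fusion}, the least logic in the joint language which contains both. A modular theory of non-normal logics has to tell whether results established for the components remain true of the fusion.

For normal logics the answer is classical. The fusion is conservative over its components \cite{Thomason}. It inherits completeness, strong completeness and the finite model property \cite{KW91,FS}, Craig interpolation and Halld\'en completeness \cite{KW91}, and decidability and uniform interpolation \cite{Wolter}. Without normality, Baader, Ghilardi and Tinelli \cite{BGT} proved that decidability transfers, removing a hypothesis of \cite{BLSW}. For completeness we know only of partial results. Lewis's theorem \cite{Lewis} covers axioms without nested modalities. Fajardo and Finger \cite{FF} treat the combination in which the connectives of one logic never occur in the scope of those of the other. Dahlqvist and Pattinson \cite{DP} extend the construction of \cite{KW91} to coalgebraic semantics in which substitutes for distance and for the box are available. In this paper we prove all the transfer theorems above for arbitrary non-normal logics.

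The difficulty is the following. To glue a model of one component to a model of the other, one needs all their points to carry types which are consistent in the fusion. Completeness only provides control over a single point. In the normal case, boxes propagate this control as far as the formula at hand can see, but a non-normal language need not contain any formula with that effect. Nor does the embedding into normal logics \cite{KW99,CGPT} settle the matter: one would still have to show that the fusion of the normal logics of the translated frames is conservative over the fusion of the original logics.

Our starting point is the elementary fact that every Boolean constraint on an unknown $x$ has the form $l\leq x\leq u$, and that, if $l\leq u$, its solutions are the values of the term $l\vee(y\wedge u)$. Solving constraints one unknown at a time in this way is the key step of the decision procedure of \cite{BGT}; the same device occurs in \cite{Jerabek}. We use it to build the constraints on types into a translation, so that they hold at every point of every model. This allows us to: (a) translate the fusion faithfully into each component (Proposition \ref{prop:translation}); (b) show that its Lindenbaum--Tarski algebra is free in the variety of each component (Theorem \ref{thm:free}), which to our knowledge is new for normal logics too; (c) transfer completeness and, by a probabilistic construction, the finite model property, relative to arbitrary classes of frames closed under disjoint unions (Propositions \ref{prop:complete} and \ref{prop:fmp}); (d) transfer interpolation (Propositions \ref{prop:craig} and \ref{prop:uniform}); (e) obtain a transfer theorem from normal modal logics to conditional logics (Theorem \ref{thm:conditional}).

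\paragraph{Structure of the paper.} Section \ref{sec:prelim} fixes the terminology and states the main theorem. Section \ref{sec:analysis} constructs a tree of types on which the two components agree, and Section \ref{sec:embedding} derives the translations from it. Section \ref{sec:properties} contains the transfer results, and Section \ref{sec:conditional} adapts them to conditional logics. Section \ref{sec:conclusions} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.} We write $2^k$ for the set of binary strings $t=t_1\cdots t_k$, and call $t0$ and $t1$ the \emph{children} of $t$. If $\bar a=(a_1,a_2,\ldots)$ is a sequence of at least $k$ formulas, or elements of a Boolean algebra, and $t\in 2^k$, we let
\[
\bar a^{\,t}:=\bigwedge\{a_j\mid t_j=1\}\wedge\bigwedge\{\neg a_j\mid t_j=0\}.
\]
In a Boolean algebra, the elements $\bar a^{\,t}$ with $t\in 2^k$ are pairwise disjoint and have join $\top$. We say that $\bar a$ \emph{realizes} $t$ if $\bar a^{\,t}\neq\bot$.

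\subsection{Non-normal logics and their fusions}
\paragraph{Syntax.} A \emph{signature} $\Sigma$ is a countable set of connectives of finite arity. Formulas are built from a countably infinite set $\Prop$ of variables by means of $\top,\bot,\neg,\wedge$ and the members of $\Sigma$. A \emph{logic} is a set $\Lg$ of formulas which contains the tautologies and is closed under modus ponens, uniform substitution and, for each $f\in\Sigma$, the rule
\[
\frac{\varphi_1\leftrightarrow\psi_1\quad\cdots\quad\varphi_r\leftrightarrow\psi_r}{f(\varphi_1,\ldots,\varphi_r)\leftrightarrow f(\psi_1,\ldots,\psi_r)}.
\]
It is \emph{consistent} if $\bot\notin\Lg$. A formula is \emph{$\Lg$-consistent} if its negation is not in $\Lg$, and a set of formulas is so if all its finite conjunctions are.

\paragraph{Algebraic semantics.} An \emph{$\Lg$-algebra} is a Boolean algebra with an operation for each $f\in\Sigma$ in which all members of $\Lg$ are valid. The Lindenbaum--Tarski algebra $\Lin(\Lg)$ is the free $\Lg$-algebra on $\Prop$. Its elements are written $[\varphi]$.

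\paragraph{Frames and models.} A \emph{(neighbourhood) frame} $\mathbb F$ is a nonempty set $W$ with a map $f^{\mathbb F}:\mathcal P(W)^r\to\mathcal P(W)$ for each $r$-ary $f\in\Sigma$. Models, truth and validity are defined through the \emph{complex algebra} $\mathbb F^\ast:=(\mathcal P(W),(f^{\mathbb F})_{f\in\Sigma})$. In the \emph{disjoint union} of frames $\mathbb F_j$ on sets $W_j$ the operations are
\[
f(X_1,\ldots,X_r):=\bigcup\nolimits_j f^{\mathbb F_j}(X_1\cap W_j,\ldots,X_r\cap W_j),
\]
so that its complex algebra is the product of the $\mathbb F_j^\ast$. A \emph{frame class} is a class of frames closed under isomorphic copies and disjoint unions. Examples are the Kripke frames, the topological spaces, and the monotone n-frames and c-frames of \cite{CGPT}, as well as those among them which validate a given logic. The frames induced by coalgebras for any set functor with predicate liftings are another example, since coproducts induce disjoint unions by naturality.

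A logic $\Lg$ is \emph{complete} w.r.t.~a frame class $\K$ if it is the set of formulas valid in $\K$. It is \emph{strongly complete} if, in addition, every $\Lg$-consistent set is satisfied at a point of a model based on a member of $\K$. It has the \emph{finite model property} if it is complete and every $\Lg$-consistent formula is satisfiable in a finite member of $\K$. When $\K$ is not mentioned, it is the class of all frames validating $\Lg$.

\paragraph{Interpolation.} A logic $\Lg$ has \emph{Craig interpolation} if, whenever $\alpha\to\beta\in\Lg$, there is a $\gamma$ in the common variables of $\alpha$ and $\beta$ such that $\alpha\to\gamma$ and $\gamma\to\beta$ are in $\Lg$. It has \emph{uniform interpolation} if for every $\chi$ and $p\in\Prop$ there is a formula $\exists p\,\chi$, in the variables of $\chi$ other than $p$, such that $\chi\to\gamma\in\Lg$ iff $\exists p\,\chi\to\gamma\in\Lg$ for all $p$-free $\gamma$. It is \emph{Halld\'en complete} if $\alpha\vee\beta\in\Lg$ implies $\alpha\in\Lg$ or $\beta\in\Lg$ whenever $\alpha$ and $\beta$ share no variable.

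\paragraph{Fusions.} Let $\Lg_1$ and $\Lg_2$ be logics in disjoint signatures $\Sigma_1$ and $\Sigma_2$. Their \emph{fusion} $\Lg_1\otimes\Lg_2$ is the least logic in $\Sigma_1\cup\Sigma_2$ containing both. Its algebras are those whose $\Sigma_i$-reduct is an $\Lg_i$-algebra for $i=1,2$. Reducts and homomorphisms always include the Boolean structure. Likewise, $\K_1\otimes\K_2$ is the class of frames whose $\Sigma_i$-reduct is in $\K_i$ for $i=1,2$.

\begin{theorem}\label{thm:main}
Let $\Lg_1$ and $\Lg_2$ be consistent logics in disjoint signatures, and let $\Lg:=\Lg_1\otimes\Lg_2$.
\begin{enumerate}
\item If each $\Lg_i$ is complete (resp.~is strongly complete, has the finite model property) w.r.t.~a frame class $\K_i$, then the same holds for $\Lg$ w.r.t.~$\K_1\otimes\K_2$.
\item Each of the following properties holds for $\Lg$ iff it holds for both $\Lg_1$ and $\Lg_2$: completeness, strong completeness, the finite model property, Craig interpolation, uniform interpolation, Halld\'en completeness.
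\end{enumerate}
\end{theorem}

We fix $\Lg_1$, $\Lg_2$ and $\Lg$ as in the theorem until the end of Section \ref{sec:properties}, and write $\mathbb C_i$ for the $\Sigma_i$-reduct of $\Lin(\Lg)$.

\section{Semantic analysis}\label{sec:analysis}
An \emph{enumeration} is a list $\bar\varphi=(\varphi_1,\varphi_2,\ldots)$ of all formulas in $\Sigma_1\cup\Sigma_2$, without repetitions, in which every formula is preceded by its proper subformulas. Every finite list with the last two properties extends to an enumeration. Fix one. If $\varphi_k=f(\varphi_{j_1},\ldots,\varphi_{j_r})$ with $f\in\Sigma_i$, we say that $i$ \emph{owns} $k$, and we write $f_k(\bar a):=f(a_{j_1},\ldots,a_{j_r})$.

We now describe the possible truth values of $\varphi_1,\ldots,\varphi_k$ without referring to derivability in $\Lg$. At each position the owner decides what is possible, and the other component is bound by this decision.

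\begin{definition}\label{def:runs}
The sets $T_k\subseteq 2^k$ of \emph{types} and the \emph{$i$-runs} of length $k$ are defined by simultaneous recursion. An $i$-run of length $k$ is a sequence $\bar a=(a_1,\ldots,a_k)$ in some $\Lg_i$-algebra such that
\begin{description}
\item[(R1)] every $t\in 2^k$ realized by $\bar a$ is in $T_k$;
\item[(R2)] $a_j=f_j(\bar a)$ for every $j\leq k$ owned by $i$.
\end{description}
The set $T_0$ consists of the empty string. For $k>0$:
\begin{itemize}
\item if $\varphi_k$ is a variable, $T_k$ consists of both children of each $t\in T_{k-1}$;
\item if the main connective of $\varphi_k$ is Boolean, $T_k$ consists of the child of each $t\in T_{k-1}$ which is prescribed by the truth table of that connective;
\item if $i$ owns $k$, then $T_k$ consists of the strings in $2^k$ realized by $(\bar a,f_k(\bar a))$ for some $i$-run $\bar a$ of length $k-1$.
\end{itemize}
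\end{definition}

In each case the members of $T_k$ are children of members of $T_{k-1}$. Hence initial segments of runs are runs. An infinite sequence is an $i$-run if all its finite initial segments are, and $T_\omega$ is the set of infinite strings all of whose finite initial segments are types. Notice that $T_k$ depends only on $\varphi_1,\ldots,\varphi_k$.

For an infinite $i$-run, the map $\varphi_k\mapsto a_k$ commutes with the connectives in $\Sigma_i$ by (R2). It also commutes with the Boolean connectives, because types respect truth tables and, by (R1),
\begin{equation}\label{eq:decomposition}
a_j=\bigvee\{\bar a^{\,t}\mid t\in T_k,\ t_j=1\}\qquad\text{for all }j\leq k.
\end{equation}
The extensions of a run are described by the Boolean terms
\[
l_k(\bar a):=\bigvee\{\bar a^{\,t}\mid t\in T_{k-1},\ t0\notin T_k\},\qquad
u_k(\bar a):=\bigvee\{\bar a^{\,t}\mid t\in T_{k-1},\ t1\in T_k\}.
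\]

\begin{lemma}\label{lem:runs}
For every $k>0$ and $i\in\{1,2\}$:
\begin{enumerate}
\item every $t\in T_{k-1}$ has a child in $T_k$, and hence $l_k\leq u_k$;
\item if $\bar a$ is an $i$-run of length $k-1$, then $(\bar a,x)$ is an $i$-run iff
\[
x=f_k(\bar a)\ \text{ when $i$ owns $k$},\qquad l_k(\bar a)\leq x\leq u_k(\bar a)\ \text{ otherwise};
\]
\item every $t\in T_k$ is realized by some $i$-run.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 3 also holds for $k=0$, since $\Lg_i$ is consistent. Assume that it holds at $k-1$ for both components.

1. This is clear if $k$ has no owner. Otherwise $t$ is realized by a run $\bar a$ of the owner, and $(\bar a,f_k(\bar a))$ realizes a child of $t$.

2. If $i$ owns $k$, this is the definition of $T_k$. Otherwise only (R1) needs to be checked. It says that, for $t\in T_{k-1}$, we have $\bar a^{\,t}\leq x$ if $t0\notin T_k$, and $\bar a^{\,t}\wedge x=\bot$ if $t1\notin T_k$. These are the two inequalities.

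3. If $i$ owns $k$, this follows from the definition and item 2. Otherwise let $\bar a$ be an $i$-run of length $k-1$ realizing the parent of $t$. By items 1 and 2, both $(\bar a,l_k(\bar a))$ and $(\bar a,u_k(\bar a))$ are $i$-runs. The first realizes $t$ if $t_k=0$, and the second does if $t_k=1$. \qed
\end{proof}

\section{Embedding a fusion into its components}\label{sec:embedding}
\paragraph{Translation.} Fix distinct variables $y_\varphi\in\Prop$, one for each formula $\varphi$, independently of the enumeration. Let $\rho$ be a substitution sending each $y_\varphi$ to $\varphi$. We define $\Sigma_i$-formulas $\tau_i\varphi_k$ by recursion, writing $\tau_i\bar\varphi$ for the sequence $(\tau_i\varphi_1,\tau_i\varphi_2,\ldots)$:
\[
\tau_i\varphi_k:=\begin{cases}
f_k(\tau_i\bar\varphi)&\text{if $i$ owns $k$},\\
l_k(\tau_i\bar\varphi)\vee\bigl(y_{\varphi_k}\wedge u_k(\tau_i\bar\varphi)\bigr)&\text{otherwise}.
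\end{cases}
\]
The formula $\tau_i\varphi_k$ depends only on $\varphi_1,\ldots,\varphi_k$, and its variables are among $y_{\varphi_1},\ldots,y_{\varphi_k}$.

\begin{lemma}\label{lem:generic}
Under every assignment in an $\Lg_i$-algebra, the value of $\tau_i\bar\varphi$ is an $i$-run. Every finite or infinite $i$-run $\bar a$ is the value of the corresponding part of $\tau_i\bar\varphi$ under $y_{\varphi_k}\mapsto a_k$. Consequently, a string $t\in 2^k$ is a type iff $(\tau_i\bar\varphi)^t$ is $\Lg_i$-consistent.
\end{lemma}
\begin{proof}
If $l\leq u$, then $l\vee(y\wedge u)$ lies between $l$ and $u$, and it equals $y$ whenever $y$ does. The first two claims thus follow from Lemma \ref{lem:runs}.2 by induction. The last follows from them, (R1) and Lemma \ref{lem:runs}.3. \qed
\end{proof}

\begin{proposition}\label{prop:translation}
\begin{enumerate}
\item A string $t\in2^k$ is a type iff $\bar\varphi^{\,t}$ is $\Lg$-consistent.
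\item The infinite $i$-runs in an $\Lg_i$-algebra $\mathbb A$ are exactly the sequences $(h[\varphi_k])_k$ for homomorphisms $h:\mathbb C_i\to\mathbb A$. In particular, $\tau_i$ induces a homomorphism $\mathbb C_i\to\Lin(\Lg_i)$.
\item For every $\varphi$, we have $\rho\tau_i\varphi\leftrightarrow\varphi\in\Lg$. Moreover, $\varphi\in\Lg$ iff $\tau_i\varphi\in\Lg_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Put $\varphi_j\approx\varphi_k$ if $t_j=t_k$ for all $t\in T_n$, where $n\geq j,k$. The choice of $n$ is immaterial by Lemma \ref{lem:runs}.1. By Lemma \ref{lem:generic}, for either value of $i$,
\[
\varphi\approx\psi\quad\text{iff}\quad\tau_i\varphi\leftrightarrow\tau_i\psi\in\Lg_i.
\]
Since $([\tau_i\varphi_k])_k$ is an $i$-run in $\Lin(\Lg_i)$, the relation $\approx$ is the kernel of a map which commutes with the Boolean connectives and with $\Sigma_i$. As this holds for both $i$, it is a congruence of the whole formula algebra, and the $\Sigma_i$-reduct of the quotient embeds into $\Lin(\Lg_i)$. So the quotient is an $\Lg$-algebra. If $t$ is a type, then $\bar\varphi^{\,t}$ is nonzero in it by Lemma \ref{lem:generic}, and hence is $\Lg$-consistent.

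For the converse, we show by induction that $([\varphi_1],\ldots,[\varphi_k])$ is an $i$-run in $\mathbb C_i$ for both $i$. Condition (R2) is trivial. Condition (R1) does not depend on $i$, and in each of the three cases of Definition \ref{def:runs} it follows directly from the induction hypothesis.

2. By item 1, $\approx$ is equivalence in $\Lg$. An infinite $i$-run respects $\approx$ by \eqref{eq:decomposition}, so it induces a homomorphism on $\mathbb C_i$. Conversely, $([\varphi_k])_k$ is an $i$-run, and homomorphisms preserve (R1) and (R2).

3. The first claim is Lemma \ref{lem:generic} applied to the run $([\varphi_k])_k$. It gives the right-to-left direction of the second claim, and item 2 gives the other. \qed
\end{proof}

The known results on conservativity and decidability \cite{Thomason,BGT} are visible at this point. For decidability, Lemma \ref{lem:generic} computes $T_k$ from the translation of the owner of $k$. We need conservativity in the following stronger form.

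\begin{corollary}\label{cor:retraction}
For every formula $\gamma$ there is a homomorphism $\pi:\mathbb C_i\to\Lin(\Lg_i)$ such that $\pi[\varphi]=[\varphi]$ for all $\Sigma_i$-formulas $\varphi$, and $\pi[\gamma]$ is represented by a formula in the variables of $\gamma$. In particular, $\Lg$ is conservative over $\Lg_i$.
\end{corollary}
\begin{proof}
Choose an enumeration beginning with the subformulas of $\gamma$. For $p\in\Prop$, the formula $\tau_ip$ is $\Lg_i$-equivalent to $y_p$, since its bounds are equivalent to $\bot$ and $\top$. Compose $\tau_i$ with the substitution which sends $y_p$ to $p$ for $p\in\Prop$, and every other $y_\psi$ to $\bot$. \qed
\end{proof}

\paragraph{Free generators.} The translation spends a whole variable on $\varphi_k$, even though only some types may have two children. Removing this waste gives an isomorphism.

\begin{theorem}\label{thm:free}
The $\Sigma_i$-reduct of $\Lin(\Lg_1\otimes\Lg_2)$ is isomorphic to $\Lin(\Lg_i)$.
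\end{theorem}
\begin{proof}
Call $t\in T_{k-1}$ a \emph{choice node} if $i$ does not own $k$ and both children of $t$ are types. Its \emph{rank} $r(t)$ is the number of choice nodes among its initial segments, including $t$ itself. Let $N_m$ be the set of choice nodes of rank $m$. If $\varphi_k$ is the $m$th variable in the enumeration, then each member of $T_k$ has at least $m$ choice nodes as proper initial segments, and so exactly one in $N_m$. Hence $N_m$ is finite, and for every infinite $i$-run $\bar a$ the elements $\bar a^{\,t}$ with $t\in N_m$ are disjoint and have join $\top$. Put
\[
z_m:=\bigvee\{[\bar\varphi^{\,t1}]\mid t\in N_m\}\qquad(m\geq1).
\]
Let $b_1,b_2,\ldots$ be elements of an $\Lg_i$-algebra. The homomorphism given by an infinite $i$-run $\bar a$ sends $z_m$ to $b_m$ iff $\bar a^{\,t1}=\bar a^{\,t}\wedge b_m$ for all $t\in N_m$. It therefore sends every $z_m$ to $b_m$ iff, for all $k$ not owned by $i$,
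\[
a_k=l_k(\bar a)\vee\bigvee\{\bar a^{\,t}\wedge b_{r(t)}\mid t\in T_{k-1}\text{ is a choice node}\}.
\]
The right-hand side depends only on $a_1,\ldots,a_{k-1}$ and lies between $l_k(\bar a)$ and $u_k(\bar a)$. By Lemma \ref{lem:runs}.2, exactly one $i$-run satisfies these equations. By Proposition \ref{prop:translation}.2, $\mathbb C_i$ is thus the free $\Lg_i$-algebra on $z_1,z_2,\ldots$ \qed
\end{proof}

It follows that a rule in the signature $\Sigma_i$ is admissible in $\Lg_i$ iff it is admissible in the fusion, where arbitrary mixed formulas may be substituted in it. For normal logics, the theorem implies that the $\Sigma_i$-reduct of the canonical frame of the fusion is isomorphic to the canonical frame of $\Lg_i$.

\section{Properties}\label{sec:properties}
The `only if' half of Theorem \ref{thm:main}.2 follows from Corollary \ref{cor:retraction}. For the three semantic properties, $\Lg_i$-consistent sets are $\Lg$-consistent, and reducts of frames for $\Lg$ are frames for $\Lg_i$. Halld\'en completeness descends by conservativity. If $\gamma$ is a Craig or uniform interpolant in $\Lg$ for $\Sigma_i$-formulas, then $\pi[\gamma]$ is one in $\Lg_i$. The four propositions of this section prove the rest of the theorem.

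\subsection{Completeness}
Let $n\leq\omega$. An $i$-run of length $n$ in a complex algebra $\mathbb F^\ast$ is the same thing as a \emph{labelling} $\lambda:W\to T_n$ for which the sets $a_k:=\{w\mid\lambda(w)_k=1\}$ satisfy (R2). We call it a run \emph{on} $\mathbb F$. Every frame for $\Lg_i$ carries a run, by Lemma \ref{lem:generic}, and runs on several frames combine to a run on their disjoint union. We glue frames by matching cardinalities, as is done in \cite{BLSW}.

\begin{lemma}\label{lem:glue}
For $i=1,2$, let $\lambda_i$ be an $i$-run of length $n\leq\omega$ on $\mathbb F_i\in\K_i$, where $\K_i$ is a frame class. Suppose that $|\lambda_1^{-1}(t)|=|\lambda_2^{-1}(t)|$ for all $t\in T_n$. Then the domain of $\mathbb F_1$ carries a model based on a member of $\K_1\otimes\K_2$ in which $w\Vdash\varphi_k$ iff $\lambda_1(w)_k=1$, for all finite $k\leq n$.
\end{lemma}
\begin{proof}
Transport the operations of $\mathbb F_2$ along a bijection which preserves labels. If $\varphi_k$ is a variable, interpret it as $a_k$. By induction, the truth set of every $\varphi_k$ is $a_k$: the Boolean steps hold because labels are types, and the other steps by (R2) for the owner. \qed
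\end{proof}

\begin{proposition}\label{prop:complete}
If each $\Lg_i$ is (strongly) complete w.r.t.~a frame class $\K_i$, then $\Lg$ is (strongly) complete w.r.t.~$\K_1\otimes\K_2$.
\end{proposition}
\begin{proof}
Soundness is immediate. Let $\varphi_n$ be $\Lg$-consistent. By Proposition \ref{prop:translation}.1, some type in $T_n$ ends in $1$. For every $t\in T_n$, the formula $(\tau_i\bar\varphi)^t$ is $\Lg_i$-consistent, and hence satisfiable in $\K_i$. By Lemma \ref{lem:generic}, $t$ is a label of an $i$-run on a member of $\K_i$. Taking disjoint unions, we obtain for each $i$ a run in which all members of $T_n$ occur. Let $\kappa$ be an infinite cardinal bounding the sizes of the two frames, and take $\kappa$ copies of each. Now every label occurs exactly $\kappa$ times on both sides, and Lemma \ref{lem:glue} gives a model satisfying $\varphi_n$.

For strong completeness, argue in the same way with $n=\omega$. Every maximal $\Lg$-consistent set determines a member of $T_\omega$. For every $t\in T_\omega$, the formulas $(\tau_i\bar\varphi)^s$, with $s$ a finite initial segment of $t$, form an $\Lg_i$-consistent set. Hence $t$ is a label of an $i$-run on a member of $\K_i$. \qed
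\end{proof}

\subsection{Finite model property}
For finite frames it is not enough that the same labels occur on both sides. They must occur in the same proportions.

\begin{example}\label{ex:global}
For $i=1,2$, interpret $\Box_i$ by a permutation whose order divides $i+1$. Require at every point that exactly one of $p,\Box_1p$ and exactly one of $p,\Box_2p,\Box_2\Box_2p$ be true. Each requirement has a finite model, and together they have an infinite one. They have no common finite model, since $p$ would hold at one half and at one third of its points. Thus the finite model property for \emph{global} consequence does not transfer.
\end{example}

The tree of types avoids this obstruction, because at each position one component is free to imitate the proportions of the other.

\begin{proposition}\label{prop:fmp}
If each $\Lg_i$ has the finite model property w.r.t.~a frame class $\K_i$, then $\Lg$ has it w.r.t.~$\K_1\otimes\K_2$.
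\end{proposition}
\begin{proof}
Let $\varphi_n$ be $\Lg$-consistent. As above, choose finite frames $\mathbb F_i\in\K_i$, with domains $W_i$, carrying runs in which all members of $T_n$ occur. For $k\leq n$ we construct a probability distribution $\mu_k$ on $T_k$, and probability distributions $P^i_k$ on the finite sets of all $i$-runs of length $k$ on $\mathbb F_i$. All their values will be rational and strictly positive, and they will satisfy
\begin{equation}\label{eq:marginal}
\sum\nolimits_\lambda P^i_k(\lambda)\,\frac{|\lambda^{-1}(t)|}{|W_i|}=\mu_k(t)\qquad\text{for all }t\in T_k\text{ and }i=1,2.
\end{equation}
For $k=0$ there is one type, and one run on each frame. Let $k>0$.

Suppose that $i$ owns $k$. By Lemma \ref{lem:runs}.2, each $i$-run of length $k-1$ has exactly one extension. Transport $P^i_{k-1}$ along this bijection to obtain $P^i_k$, and define $\mu_k$ by \eqref{eq:marginal}. Every $t\in T_k$ extends to a member of $T_n$, and so occurs in some run on $\mathbb F_i$. Hence $\mu_k(t)>0$. If instead $k$ has no owner, define $\mu_k$ by dividing $\mu_{k-1}(t)$ equally among the children of $t$ in $T_k$. In both cases, $\mu_{k-1}(t)$ is the sum of the values of $\mu_k$ on these children.

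Now let $j$ be a component which does not own $k$. Draw a run $\lambda$ according to $P^j_{k-1}$. Independently at each $w\in W_j$, replace the label $t=\lambda(w)$ by a child $s\in T_k$, chosen with probability $\mu_k(s)/\mu_{k-1}(t)$. Since (R2) imposes nothing on $j$ at position $k$, the possible outcomes are exactly the $j$-runs of length $k$ on $\mathbb F_j$. Let $P^j_k$ be the resulting distribution. The expected proportion of points labelled $s$ is $\mu_{k-1}(t)\cdot\mu_k(s)/\mu_{k-1}(t)$, which gives \eqref{eq:marginal}.

Finally, choose an integer $N>0$ such that all numbers $N P^i_n(\lambda)/|W_i|$ are integers. For each $i$, form the disjoint union containing that many copies of $(\mathbb F_i,\lambda)$ for every run $\lambda$. By \eqref{eq:marginal}, each $t\in T_n$ labels exactly $N\mu_n(t)>0$ points in both unions. Lemma \ref{lem:glue} yields a model with $N$ points which satisfies $\varphi_n$. \qed
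\end{proof}

\subsection{Interpolation}
We use two facts from model theory \cite{CK}. The theory of nontrivial atomless Boolean algebras has quantifier elimination. By Robinson's theorem, two complete theories which agree on the sentences of their common language have a common model. Their joint use for combining theories follows \cite{Ghilardi}.

\begin{proposition}\label{prop:craig}
If both $\Lg_i$ have Craig interpolation (resp.~are Halld\'en complete), then the same holds for $\Lg$.
\end{proposition}
\begin{proof}
Assume first that both have Craig interpolation. Let $X,Y\subseteq\Prop$, and write $\Fm(X)$ for the set of formulas with variables in $X$. Say that $\alpha\in\Fm(X)$ and $\beta\in\Fm(Y)$ are \emph{separated} if $\alpha\to\gamma$ and $\gamma\to\neg\beta$ are in $\Lg$ for some $\gamma\in\Fm(X\cap Y)$. We must show that this is so whenever $\alpha\to\neg\beta\in\Lg$.

Let $\mathbb P_i$ be the $\Lg_i$-algebra with the following presentation. There is a generator $x_\varphi$ for each $\varphi\in\Fm(X)\cup\Fm(Y)$. The relations are the equations which hold in $\mathbb C_i$ under $x_\varphi\mapsto[\varphi]$ and whose generators come either all from $\Fm(X)$ or all from $\Fm(Y)$. We claim that, for $\alpha\in\Fm(X)$ and $\beta\in\Fm(Y)$,
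\begin{equation}\label{eq:separated}
x_\alpha\wedge x_\beta=\bot\text{ in }\mathbb P_i\quad\text{iff}\quad\alpha\text{ and }\beta\text{ are separated}.
\end{equation}
From right to left, $x_\alpha\leq x_\gamma$ and $x_\gamma\leq\neg x_\beta$ are among the relations. Conversely, the equation on the left follows from finitely many relations. Let $S\subseteq\Fm(X)\cup\Fm(Y)$ be a finite subformula-closed set containing $\alpha$, $\beta$ and the formulas involved in these. Put $S_0:=S\cap\Fm(X\cap Y)$. Take two enumerations which begin with the same list of $S_0$, and continue with the rest of $S\cap\Fm(X)$ and of $S\cap\Fm(Y)$ respectively. The associated translations $\tau_i$ and $\tau_i'$ agree on $S_0$. So we may assign $[\tau_i\varphi]$ to $x_\varphi$ for $\varphi\in S\cap\Fm(X)$, and $[\tau_i'\varphi]$ for $\varphi\in S\cap\Fm(Y)$. By Proposition \ref{prop:translation}.2, this assignment in $\Lin(\Lg_i)$ satisfies the chosen relations. Hence
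\begin{equation}\label{eq:translated}
\tau_i\alpha\to\neg\tau_i'\beta\in\Lg_i.
\end{equation}
The common variables of the two sides are among the $y_\psi$ with $\psi\in S_0$. Take an interpolant in $\Lg_i$ and apply $\rho$. By Proposition \ref{prop:translation}.3, the result separates $\alpha$ and $\beta$. This proves \eqref{eq:separated}.

Using only Boolean relations, which are common to both presentations, every Boolean term in the generators can be written as a finite join of terms $x_\alpha\wedge x_\beta$. By \eqref{eq:separated}, the generators therefore satisfy the same Boolean equations in $\mathbb P_1$ and $\mathbb P_2$. Both algebras are nontrivial, since $\Lg$ is consistent. Let $\mathbb P_i'$ be the direct limit of the diagonal embeddings $\mathbb P_i\to\mathbb P_i^2\to\mathbb P_i^4\to\cdots$, which is an atomless $\Lg_i$-algebra. Name the generators by constants. By quantifier elimination, the complete theories of $\mathbb P_1'$ and $\mathbb P_2'$ agree on their common language, so they have a common model $\mathbb A$. This is an $\Lg$-algebra. Since it satisfies the relations of both presentations, each $\varphi\in\Fm(X)\cup\Fm(Y)$ has the value $x_\varphi$ in it under $p\mapsto x_p$. Thus $\alpha\to\neg\beta\in\Lg$ implies that $x_\alpha\wedge x_\beta=\bot$ holds in $\mathbb A$, and hence in $\mathbb P_1$. By \eqref{eq:separated}, $\alpha$ and $\beta$ are separated.

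Now assume that both $\Lg_i$ are Halld\'en complete, and let $X\cap Y=\varnothing$. Applying the hypothesis to $\psi\vee\neg\psi$, we see that every variable-free $\Sigma_i$-formula $\psi$ is equivalent to $\top$ or $\bot$. By induction the same holds for all variable-free formulas in $\Lg$. In \eqref{eq:translated}, replace each $y_\psi$ with $\psi\in S_0$ by the constant equivalent to $\psi$. The formulas obtained from $\tau_i\alpha$ and $\tau_i'\beta$ share no variable, so one of them is $\Lg_i$-inconsistent. Applying $\rho$, we find that $\alpha$ or $\beta$ is $\Lg$-inconsistent, so \eqref{eq:separated} holds again. The rest of the argument is unchanged, and separation by a constant is Halld\'en completeness. \qed
\end{proof}

\begin{proposition}\label{prop:uniform}
If both $\Lg_i$ have uniform interpolation, then so does $\Lg$.
\end{proposition}
\begin{proof}
Let $p$ occur in $\chi$, and list the subformulas of $\chi$ containing $p$ as $\psi_1=p,\psi_2,\ldots,\psi_n=\chi$, with subformulas first. We construct $\exists p\,\bar\psi^{\,s}$ for all $s\in2^k$ by induction on $k\leq n$. Then $\exists p\,\chi$ is the disjunction of those with $s\in 2^n$ and $s_n=1$. For $k=1$ we take $\top$.

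Let $k>1$. Choose $i$ such that the main connective of $\psi_k$ is Boolean or belongs to $\Sigma_i$. Let $S$ be the closure under subformulas of the set consisting of the $p$-free subformulas of $\chi$ and the interpolants already constructed. Call an enumeration \emph{adapted} if it begins with a fixed list of $S$, continues with finitely many $p$-free formulas, and then lists $\psi_1,\ldots,\psi_k$.

We claim that, up to $\Lg_i$-equivalence, $\tau_i\psi_1,\ldots,\tau_i\psi_k$ are the same for all adapted enumerations. Let $\delta$ represent an atom of the Boolean subalgebra of $\Lin(\Lg)$ generated by the formulas preceding $\psi_1$. Let $j<k$ and $s\in2^j$. Since $\delta$ is $p$-free and $\exists p\,\bar\psi^{\,s}\in S$, the formula $\delta\wedge\bar\psi^{\,s}$ is $\Lg$-consistent iff $\delta\to\exists p\,\bar\psi^{\,s}\in\Lg$. By Proposition \ref{prop:translation}.1, the bounds $l(\bar\varphi)$ and $u(\bar\varphi)$ at the position of $\psi_j$ are therefore $\Lg$-equivalent to
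\[
\bigvee_{s\in2^{j-1}}\bigl(\bar\psi^{\,s}\wedge\neg\exists p\,\bar\psi^{\,s0}\bigr)
\qquad\text{and}\qquad
\bigvee_{s\in2^{j-1}}\bigl(\bar\psi^{\,s}\wedge\exists p\,\bar\psi^{\,s1}\bigr).
\]
These are fixed Boolean combinations of members of $S\cup\{\psi_1,\ldots,\psi_{j-1}\}$. As $\tau_i$ induces a homomorphism, the claim follows for $j<k$ by induction on $j$. It then follows for $\psi_k$, since $\tau_i$ commutes with its main connective.

Let $s\in2^k$. Compute $(\tau_i\bar\psi)^s$ for an adapted enumeration in which $\psi_1$ comes directly after $S$. Eliminate $y_{\psi_1},\ldots,y_{\psi_k}$ from it by uniform interpolation in $\Lg_i$, and call the result $\varepsilon$. Then $\rho\varepsilon$ contains only variables of $\chi$ other than $p$, and $\bar\psi^{\,s}\to\rho\varepsilon\in\Lg$. Suppose that $\gamma$ is $p$-free and $\bar\psi^{\,s}\to\gamma\in\Lg$. Take an adapted enumeration in which $\gamma$ precedes $\psi_1$. Then $(\tau_i\bar\psi)^s\to\tau_i\gamma\in\Lg_i$, and no $y_{\psi_j}$ occurs in $\tau_i\gamma$. By the claim, $\varepsilon\to\tau_i\gamma\in\Lg_i$, and so $\rho\varepsilon\to\gamma\in\Lg$. Thus $\rho\varepsilon$ serves as $\exists p\,\bar\psi^{\,s}$. \qed
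\end{proof}

\section{Transfer from normal logics to conditional logics}\label{sec:conditional}
A conditional can be read as a family of boxes, one for each antecedent. A conditional logic thus resembles a fusion whose components are indexed by its own propositions. Recall that a \emph{c-frame} is a nonempty set $W$ with a selection function $f:W\times\mathcal P(W)\to\mathcal P(W)$, and that $X>Y:=\{w\mid f(w,X)\subseteq Y\}$.

Let $\Ng$ be a normal modal logic with a box $\Box$ and a propositional constant $c$. Its Kripke frames carry a distinguished subset interpreting $c$. Let $\varphi^{(\alpha)}$ result from $\varphi$ by replacing $c$ with $\alpha$, and $\Box$ with $\alpha>(\cdot)$. Let $\Ng^>$ be the least logic containing $\varphi^{(q)}$ whenever $\varphi\in\Ng$ and $q$ is a variable not occurring in $\varphi$. An algebra $(\mathbb B,>)$ validates $\Ng^>$ iff $(\mathbb B,\,a>(\cdot),\,a)$ is an $\Ng$-algebra for every $a\in\mathbb B$. The least $\Ng$ gives the basic conditional logic CK. The axioms ID, CS and CEM of \cite{CGPT} arise from $\Box c$, $c\wedge p\to\Box p$ and $\Box p\vee\Box\neg p$. In general, conditionals may be nested to any depth.

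Let $\Ng_\top$ and $\Ng_\bot$ be the normal extensions of $\Ng$ by $c$ and by $\neg c$. If $\Ng^>$ is consistent, so are both of these. Every consistent normal logic with one box is valid in a one-point Kripke frame \cite{Makinson}. Hence $\Ng$ then has a one-point frame in which $c$ is true, and one in which $c$ is false.

\begin{theorem}\label{thm:conditional}
Let $\Ng^>$ be consistent. Then $\Ng^>$ is complete (resp.~is strongly complete, has the finite model property) w.r.t.~its c-frames iff each of $\Ng$, $\Ng_\top$ and $\Ng_\bot$ has that property w.r.t.~its Kripke frames. It is decidable iff all three are.
\end{theorem}
\begin{proof}
We repeat the construction for an enumeration of the conditional formulas, introducing the components as the recursion proceeds.

\emph{Types and runs.} Once $T_m$ is defined, call $m$ a \emph{component} if there is no $j<m$ with $t_j=t_m$ for all $t\in T_m$. Its logic $\Lg_m$ is $\Ng_\top$ if all members of $T_m$ end in $1$, is $\Ng_\bot$ if all end in $0$, and is $\Ng$ otherwise. If $\varphi_k=\varphi_j>\varphi_{j'}$, the owner of $k$ is the least $m\leq j$ with $t_m=t_j$ for all $t\in T_j$, and $f_k(\bar a):=\Box a_{j'}$. This $m$ is a component, and $m<k$. An $m$-run has length at least $m$ and satisfies (R1), (R2) and $a_m=c$. The sets $T_k$ are defined as before.

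The proof of Lemma \ref{lem:runs} applies to the components $m<k$. Its base case is now that every $t\in T_m$ is realized by an $m$-run, and the one-point frame in which $c$ has the value $t_m$ shows this.

\emph{Translation.} For a component $m$, choose a map $g:2\times2^m\to T_m$ such that $g(t_m,t)=t$ for $t\in T_m$, and such that $g(b,s)$ ends in $b$ whenever some member of $T_m$ does. Let $\tau_m\varphi_1,\ldots,\tau_m\varphi_m$ be Boolean formulas in $c,y_{\varphi_1},\ldots,y_{\varphi_m}$ which define $g$. By the choice of $\Lg_m$, their values always form an $m$-run, and they reproduce every $m$-run of length $m$. Define $\tau_m\varphi_k$ for $k>m$ as before. Lemma \ref{lem:generic} follows.

As in Proposition \ref{prop:translation}, $\approx$ is the kernel of every $\tau_m$. Each $\approx$-class contains $\varphi_m$ for exactly one component $m$. If $\alpha\approx\varphi_m$, then $\tau_m\alpha$ is equivalent to $c$, and $\tau_m(\alpha>\beta)=\Box\tau_m\beta$. Hence $\approx$ is a congruence. For each element $a$ of the quotient $(\mathbb B,>)$, the algebra $(\mathbb B,\,a>(\cdot),\,a)$ embeds into some $\Lin(\Lg_m)$, so the quotient validates $\Ng^>$. Conversely, by induction on $k$, for every component $m\leq k$ the sequence $([\varphi_1],\ldots,[\varphi_k])$ is an $m$-run in $\Lin(\Ng^>)$, where $\Box$ is read as $[\varphi_m]>(\cdot)$ and $c$ as $[\varphi_m]$. Indeed, (R1) follows as before, and it implies both (R2) and that this is an $\Lg_m$-algebra. So the types are exactly the $\Ng^>$-consistent strings. If the three modal logics are decidable, the $T_k$ can be computed successively, and $\Ng^>$ is decidable.

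\emph{Completeness.} Let $n\leq\omega$. As in Proposition \ref{prop:complete}, we obtain a set $W$, a surjective labelling $W\to T_n$, and for every component $m\leq n$ a Kripke frame $(W,R_m,a_m)$ for $\Lg_m$ on which the labelling is an $m$-run. The sets $a_m$ are distinct, because all labels occur. Put $f(w,a_m):=R_m[w]$. For every other $X\subseteq W$, let $(W,R_X,X)$ be a disjoint union of one-point frames for $\Ng$, and put $f(w,X):=R_X[w]$. This c-frame validates $\Ng^>$. As in Lemma \ref{lem:glue}, the truth set of $\varphi_k$ is $a_k$, since the antecedent of a formula owned by $m$ has truth set $a_m$.

\emph{Finite model property.} Follow Proposition \ref{prop:fmp}, choosing the finite frame $\mathbb F_m$ of a component $m\leq n$ only after $\mu_m$ is known. Let $r$ be the $\mu_m$-probability that a type ends in $1$. If $\Lg_m=\Ng$, then $r$ is a rational number strictly between $0$ and $1$, and by adding one-point frames we arrange that $c$ holds at a proportion $r$ of the points of $\mathbb F_m$. In the other two cases this is automatic. Define $P^m_m$ by labelling the points independently according to $\mu_m$, conditioned on the last bit being the value of $c$ at the point. Every $m$-run of length $m$ on $\mathbb F_m$ receives positive probability, and \eqref{eq:marginal} holds. The induction continues as before, and the resulting frames are glued as in the previous paragraph.

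\emph{The converse.} Let $\alpha$ be $q$, $\top$ or $\bot$, and take an enumeration with $\varphi_1=\alpha$. Then the logic $\Lg_1$ of component $1$ is $\Ng$, $\Ng_\top$ or $\Ng_\bot$ respectively. For a modal formula $\varphi$ not containing $q$, the formula $\tau_1(\varphi^{(\alpha)})$ is equivalent to $\varphi$ with its variables renamed. Hence $\varphi\in\Lg_1$ iff $\varphi^{(\alpha)}\in\Ng^>$. Moreover, a model on a c-frame for $\Ng^>$ in which $\alpha$ has truth set $X$ yields a Kripke model on a frame for $\Lg_1$, with successor sets $f(w,X)$ and with $c$ read as $X$. In it, $\varphi$ has the truth set of $\varphi^{(\alpha)}$. So all four properties descend from $\Ng^>$. \qed
\end{proof}

For example, if $\Ng$ is axiomatized by Sahlqvist formulas, with $c$ treated as a constant, then $\Ng^>$ is strongly complete whenever it is consistent. The theorem also covers logics which are not strongly complete. The extension of CK with ID and $(q>((q>p)\to p))\to(q>p)$ is decidable and has the finite model property, because the three modal logics involved are extensions of the provability logic GL by finitely many variable-free axioms.

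\section{Conclusions and further directions}\label{sec:conclusions}
\paragraph{Present contributions.} The transfer of completeness, the finite model property and interpolation to fusions needs only a Boolean base and replacement of equivalents. These properties can therefore be established for one group of connectives at a time, in any semantics closed under disjoint unions, by whichever method suits that group. Theorem \ref{thm:free} gives an algebraic reason: each component sees the fusion as a copy of its own free algebra.

\paragraph{Larger languages.} We have used enumerations of order type $\omega$, so that every $T_k$ is finite. The properties which concern single formulas are insensitive to the number of variables. We do not know whether strong completeness transfers for non-normal logics with uncountably many variables.

\paragraph{Beyond the Boolean base.} Over bounded distributive lattices even conservativity can fail: a Heyting algebra which also carries a Boolean negation validates excluded middle for its own negation. It would be useful to identify the classes of distributive lattice expansions in which the constraints on types can still be solved by terms. For full first-order modal logic, the transfer of completeness is listed as open in \cite{KSW}. There finitely many formulas give rise to infinitely many types, and our argument does not apply as it stands.

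\end{document}
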